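\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf All four-derivative scalar models with an exactly\\[2mm]
scale-invariant spectrum in flat FLRW spacetime}\\[8mm]
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We determine every free scalar model with at most four derivatives
whose power spectrum is exactly scale-invariant in a spatially flat
FLRW spacetime. The scale factor and the couplings are arbitrary
analytic functions of time, and the vacuum is an arbitrary Fock
vacuum. Up to rescaling the field and changing the time coordinate,
the fourth-order models form two explicit families, each with one free
function. Precisely two of them propagate on a single light cone. One
is the Weyl-invariant model, which underlies the known Lee-Wick
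spectrum in de Sitter spacetime. The other is not Weyl-invariant. It
is realized by the covariant Lagrangian $(\Box\phi-\zeta R\phi)^2$,
with $\zeta=1/6$ for $a\propto t^{1/3}$ and with $\zeta=7/90$ for
$a\propto t^3$. We also show that a spectrum taking a common value at
49 wave numbers throughout a time interval already places the model in
this list, and that a negative-norm state is unavoidable when there is
a single light cone.
\end{abstract}

\newpage

\section{Introduction}

The power spectrum of an ordinary massless scalar in de Sitter (dS)
spacetime becomes independent of the wave number $k$ only after horizon
exit. Myung and Moon~\cite{MM} found that the fourth-order Lee-Wick
(LW) model~\cite{LW} behaves differently. When its mass parameter is
tuned to $M^2=2H^2$, the spectrum equals $(H/2\pi)^2$ for all $k$ and
at all times. The same property was then obtained with a nonminimal
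derivative coupling~\cite{MMndc}, for the tensor modes of conformal
gravity~\cite{MMcg}, and in a Weyl-invariant scalar-tensor
theory~\cite{MP}.

These fourth-order examples have a common origin. On the chosen
background, each wave operator reduces to the Weyl-covariant Paneitz
operator~\cite{Paneitz}, whose propagator is a pure
logarithm~\cite{AMM}. The Paneitz scalar has a scale-invariant spectrum
in every spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW)
spacetime, and Boyle and Turok have proposed it as the source of the
primordial perturbations~\cite{BT}. Whether its ghost can be tolerated
is under debate~\cite{CH,BaT}.

Less is known about the converse. Second-order models with a
scale-invariant spectrum on superhorizon scales have been
classified~\cite{Wands,BSZ}, and higher-derivative alternatives to
inflation were examined in Ref.~\cite{GA}. It is also known that six
spatial derivatives can generate a scale-invariant spectrum inside the
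horizon~\cite{Muk}. To our knowledge, however, the question raised in
Ref.~\cite{MM}, namely which scalar models are scale-invariant on all
scales at all times, has been answered only by examples. In particular,
it was not known whether Weyl invariance is necessary in a fourth-order
theory.

In this work, we answer this question completely for quadratic actions
with at most four derivatives. We assume neither dS symmetry nor
general covariance, and we do not impose the Bunch-Davies condition.
The results are the following.
\begin{enumerate}
\item The fourth-order models with an exactly scale-invariant spectrum
are those of Eq.~(\ref{normal}). A model belongs to this list as soon
as its spectrum takes a common value at 49 wave numbers during some
time interval, however short.
\item If the fourth-order terms respect the light cone of the metric,
only two models remain, given by Eq.~(\ref{two}). Their amplitude is
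fixed by the action, and both have a negative-norm state. The second
model is new and is not Weyl-invariant.
\item The LW model is exactly scale-invariant only in the case found in
Ref.~\cite{MM}. On the other hand, the new model has generally
covariant realizations, which include a stiff-fluid universe and
power-law inflation.
\end{enumerate}

Our method uses some classical ideas. We derive a closed nonlinear
equation for an equal-time correlator, as Pinney and Gelfand and Dickey
did for second-order operators~\cite{Pinney,GD}. We factorize a
fourth-order operator into second-order ones, as in Ref.~\cite{HLO},
and we follow the zero of a polynomial in the spectral parameter, as in
Dubrovin's work~\cite{Dub}. The main new step is to prove that scale
invariance forces the relevant ratio of correlators to be linear
in~$k^2$.

\section{Einstein gravity with a fourth-order scalar}

We take a spatially flat background
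\begin{equation}
ds^2=-dt^2+a^2d{\bf x}^2=a^2(\eta)\,[-d\eta^2+d{\bf x}^2],\qquad
\cH=\frac{a'}{a},
\end{equation}
which solves the Einstein equation with a cosmological constant or
other matter. A prime denotes $d/d\eta$. The scalar $\phi$ has a
quadratic action and a vanishing background value, so it does not mix
with metric perturbations at linear order.

The covariant models of interest have the form
\begin{equation}\label{cov}
S=-\frac{1}{2M^2}\int d^4x\sqrt{-g}\,\Big[(\Box\phi)^2
+(\xi R^{\mu\nu}+Ug^{\mu\nu})\partial_\mu\phi\partial_\nu\phi
+V\phi^2\Big],
\end{equation}
where $M^2>0$ and $\xi$ are constants, and $U$ and $V$ are scalars
built from masses and curvature. The LW model with a mass $m$ has
$(\xi,U,V)=(0,M^2,M^2m^2)$, and the Paneitz scalar has
$(\xi,U,V)=(-2,2R/3,0)$.

We will work with a much larger class. After integrations by parts,
any local, homogeneous and isotropic quadratic action with at most four
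derivatives becomes
\begin{equation}\label{gen}
S=-\frac12\int d\eta\,d^3k\,\Big[Z|\phi_{\bf k}''|^2
-A|\phi_{\bf k}'|^2+B|\phi_{\bf k}|^2\Big],
\end{equation}
where
\begin{equation}\label{AB}
A=A_1\lambda+A_0,\qquad B=B_2\lambda^2+B_1\lambda+B_0,\qquad
\lambda\equiv k^2 .
\end{equation}
The six coefficients $Z,A_i,B_i$ are arbitrary real-analytic functions
on a time interval $I$. We assume that $Z$ has no zero on $I$. The
simpler case $Z\equiv0$ is treated at the end of Section~4. The mode
equation is
\begin{equation}\label{eom}
(Zu'')''+(Au')'+Bu=0 .
\end{equation}
The class (\ref{gen}) is preserved by a time-dependent rescaling of
$\phi$. It is also preserved by a change of time $d\eta\to v\,d\eta$
with $v(\eta)>0$, under which $Z\to v^3Z$.

One identity will be used repeatedly. For
$D=\partial_\eta^2+p\,\partial_\eta+r$ with real or complex
coefficients, $Z(D\phi)^2$ equals
$Z\phi''^2-A_D\phi'^2+B_D\phi^2$ up to a total derivative, where
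\begin{equation}\label{square}
A_D=2Zr-Zp^2+(Zp)',\qquad B_D=Zr^2+(Zr)''-(Zpr)' .
\end{equation}
Equivalently, the operator in (\ref{eom}) with coefficients
$(Z,A_D,B_D)$ is $D^{\rm t}ZD$, where $D^{\rm t}$ is the formal
transpose of $D$.

As a first application, we take $p=2\cH$ and $r=\lambda$, and use
$R_{00}=-3\cH'$ and $R_{ij}=(\cH'+2\cH^2)\delta_{ij}$. The covariant
action (\ref{cov}) then has $Z=1/M^2$ and
\begin{align}
M^2A&=2\lambda+(2+3\xi)\cH'-4\cH^2+a^2U,\nonumber\\
M^2B&=\lambda^2+\big[(\xi-2)\cH'+2\xi\cH^2+a^2U\big]\lambda+a^4V .
\label{covAB}
\end{align}

\section{Scalar propagation in FLRW spacetime}

We quantize the field as a Pais-Uhlenbeck
oscillator~\cite{MD,MM}, but leave the vacuum unspecified:
\begin{equation}
\hat\phi=\int\frac{d^3k}{(2\pi)^{3/2}}\sum_{i=1}^2
\Big[\hat a_{i{\bf k}}u_i(\eta)e^{i{\bf k}\cdot{\bf x}}
+{\rm h.c.}\Big],\qquad
[\hat a_{i{\bf k}},\hat a^\dagger_{j\tilde{\bf k}}]
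=g_{ij}\,\delta({\bf k}-\tilde{\bf k}).
\end{equation}
Here $u_1$ and $u_2$ solve (\ref{eom}), and $g$ is a time-independent
Hermitian matrix of any signature. Both may depend on $k$ in an
arbitrary way. The vacuum is annihilated by the
$\hat a_{i{\bf k}}$, so that its two-point function and power spectrum
are
\begin{equation}\label{W}
W_k(\eta,\tilde\eta)=\sum_{i,j}g_{ij}u_i(\eta)u_j^*(\tilde\eta),
\qquad \cP_\phi(k,\eta)=\frac{k^3}{2\pi^2}W_k(\eta,\eta).
\end{equation}
The equal-time derivatives
$w_{mn}=\partial_\eta^m\partial_{\tilde\eta}^nW_k|_{\tilde\eta=\eta}$
form a Hermitian matrix of rank at most two, and they obey
$w_{mn}'=w_{m+1,n}+w_{m,n+1}$.

The Ostrogradski momenta conjugate to $\phi$ and $\phi'$ are
$(Z\phi'')'+A\phi'$ and $-Z\phi''$. Since the commutator function is
$2i\,\im W_k$, the canonical commutation relations require
\begin{equation}\label{ccr}
\im w_{01}=0,\qquad \im w_{21}=\frac{1}{2Z}
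\end{equation}
at all times. These two conditions are also sufficient. Differentiating
them gives $\im w_{02}=0$ and $\im w_{03}=1/(2Z)$, so $2i\,\im W_k$ is
the solution of (\ref{eom}) with the same Cauchy data as the canonical
commutator function. By a {\it Fock vacuum} we mean any two-point
function (\ref{W}) satisfying (\ref{ccr}). This includes the
Bunch-Davies vacuum of Ref.~\cite{MM} and all its homogeneous and
isotropic Bogoliubov transforms.

Let us fix $k$ and ask when there is a Fock vacuum in which
$w_{00}$ equals a positive constant $s$. Suppose that there is one, and
define the real function
\begin{equation}\label{qdef}
q(\eta)=-\frac{w_{11}}{w_{00}} .
\end{equation}
From $w_{00}'=0$ and (\ref{ccr}) we have $w_{01}=0$. Differentiating
$w_{10}$ and $w_{11}$ then gives
\begin{equation}\label{w2}
w_{20}=sq,\qquad w_{21}=-\frac{sq'}{2}+\frac{i}{2Z}.
\end{equation}
The function $q$ has no zero. Indeed, at a zero the matrix
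$(w_{mn})_{m,n\le2}$ would have the determinant $-s|w_{21}|^2\ne0$,
although its rank is at most two. Now we have
\begin{equation}\label{Y}
YgY^\dagger=\begin{pmatrix}s&0\\0&-sq\end{pmatrix},\qquad
Y=\begin{pmatrix}u_1&u_2\\u_1'&u_2'\end{pmatrix},
\end{equation}
and so $Y$ is invertible. Hence $u_1$ and $u_2$ span the kernel of an
operator $D=\partial_\eta^2+p\,\partial_\eta+r$. The relations
$w_{2n}+pw_{1n}+rw_{0n}=0$ for $n=0,1$ determine its coefficients:
\begin{equation}\label{pr}
r=-q,\qquad p=-\frac{q'}{2q}+\frac{i}{2sZq}.
\end{equation}
When these are inserted into (\ref{square}), the imaginary parts
cancel, leaving
\begin{equation}\label{ADBD}
A_D=-2Zq+\frac{Z^2q'^2+s^{-2}}{4Zq^2}-\frac{(Zq')'}{2q},\qquad
B_D=Zq^2-(Zq)''-\frac12(Zq')' .
\end{equation}

We claim that $A=A_D$ and $B=B_D$. Put $\alpha=A-A_D$, which is real.
Subtracting $D^{\rm t}ZDu_i=0$ from (\ref{eom}) gives
$(\alpha u_i')'+(B-B_D)u_i=0$. Eliminating $u_i''$ with $Du_i=0$, we
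find
\begin{equation}
(\alpha'-p\alpha)u_i'+(B-B_D+q\alpha)u_i=0,\qquad i=1,2 .
\end{equation}
Both brackets vanish because $Y$ is invertible. Since $\im p\ne0$, the
first gives $\alpha=0$, and then the second gives $B=B_D$. Thus the
single function $q$ must obey the two equations
\begin{align}
B&=Zq^2-(Zq)''-\tfrac12(Zq')',\label{E1}\\
s^{-2}&=4ZAq^2+8Z^2q^3+2Zq(Zq')'-Z^2q'^2 .\label{E2}
\end{align}

Conversely, let $q$ be a real solution of (\ref{E1}) and (\ref{E2}).
It has no zero, since at a zero (\ref{E2}) would read
$s^{-2}=-Z^2q'^2$. Define $D$ by (\ref{pr}). The operator in
(\ref{eom}) is then $D^{\rm t}ZD$, so a basis $u_1,u_2$ of the kernel
of $D$ solves the mode equation. Its matrix $Y$ obeys $Y'=NY$, while
$X={\rm diag}(s,-sq)$ obeys $X'=NX+XN^\dagger$, where
\begin{equation}
N=\begin{pmatrix}0&1\\q&-p\end{pmatrix}.
\end{equation}
Therefore $g=Y^{-1}X(Y^\dagger)^{-1}$ is constant. The resulting $W_k$
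has $w_{00}=s$, $w_{01}=0$ and $w_{21}=sqp$, so it satisfies
(\ref{ccr}).

We have shown that Fock vacua with $w_{00}=s$ are in one-to-one
correspondence with real solutions of (\ref{E1}) and (\ref{E2}). By
(\ref{Y}), the vacuum has two positive-norm modes if $q<0$, and one
mode of each sign if $q>0$.

\section{Scale-invariant models}

Our only hypothesis from now on is the following.
\begin{quote}
(H)\quad There are a function $\cP(\eta)>0$ and 49 distinct wave
numbers $k>0$, each of which admits a Fock vacuum with
$\cP_\phi(k,\eta)=\cP(\eta)$ for all $\eta\in I$.
\end{quote}
Every model with a positive, exactly scale-invariant spectrum satisfies
(H), even if the amplitude depends on time. The function $\cP$ is
analytic because the mode functions are. We pass to the field
\begin{equation}\label{chi}
\chi=\frac{\phi}{\sqrt{8\pi^2\cP(\eta)}},
\end{equation}
for which $s=1/(4k^3)$ and $s^{-2}=16\lambda^3$. In this section, $Z$,
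$A$, $B$ and $q$ refer to $\chi$.

\subsection*{An algebraic equation for $q$}

We first choose the time coordinate so that $|Z|=1$, and keep calling
it $\eta$. Equations (\ref{E1}) and (\ref{E2}) are unchanged when
$(Z,A,B)$ changes sign, so we may set $Z=1$ in them:
\begin{equation}\label{ab}
\tfrac32q''=q^2-B,\qquad 2qq''-q'^2+8q^3+4Aq^2=16\lambda^3 .
\end{equation}
Eliminating $q''$ gives
\begin{equation}\label{c}
q'^2=\tfrac{28}{3}q^3+4Aq^2-\tfrac43Bq-16\lambda^3 .
\end{equation}
We differentiate (\ref{c}), eliminate $q''$ again, and divide by $q$.
The result is
\begin{equation}\label{d}
(20q+6A)q'=B'-3A'q .
\end{equation}
Differentiating (\ref{d}) and eliminating $q''$ and $q'^2$, we get
$9A'q'+T=0$, where
\begin{equation}
T=200q^3+84Aq^2+(3A''-40B)q-4AB-B''-320\lambda^3 .
\end{equation}
Combining this with (\ref{d}) removes all derivatives of $q$:
\begin{equation}\label{F}
F(q,\lambda)\equiv(20q+6A)\,T+9A'(B'-3A'q)=0 .
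\end{equation}

Let $\cM$ be the field of quotients of real-analytic functions on $I$.
By (\ref{AB}), $F$ is a polynomial over $\cM$ of total degree four in
$(q,\lambda)$, and it contains the term $4000q^4$. Hence
$F=4000\prod_if_i$, where each $f_i\in\cM[q,\lambda]$ is irreducible
and monic in $q$. The degrees $d_i$ in $q$ add up to four, and so do
the total degrees. Thus $f_i$ has total degree $d_i$. For each wave
number in (H), the corresponding function $q\in\cM$ is a root of one of
the $f_i$.

\subsection*{Linearity in $k^2$}

Consider one factor $f$ of degree $d$. Along a root of $f$, implicit
differentiation gives
\begin{equation}\label{impl}
f_q\,q'=-f_\eta,\qquad
f_q^3\,q''=-\big(f_{qq}f_\eta^2-2f_{q\eta}f_qf_\eta
+f_{\eta\eta}f_q^2\big),
\end{equation}
where subscripts denote partial derivatives. After multiplication by
$f_q^3$, the two equations (\ref{ab}) therefore become polynomial
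equations $G_1(q,\lambda)=G_2(q,\lambda)=0$ over $\cM$, each of total
degree at most $3d$. We call $f$ {\it admissible} if it divides both
$G_1$ and $G_2$.

Suppose that $f$ does not divide $G_j$. Since $f$ is irreducible, the
resultant of $f$ and $G_j$ with respect to $q$ is a nonzero element of
$\cM[\lambda]$, of degree at most $3d^2$. It vanishes at every
$\lambda$ for which a root of $f$ solves (\ref{ab}). A factor which is
not admissible can thus account for at most $3d^2$ wave numbers. Since
\begin{equation}
\sum_i3d_i^2\le3\cdot4^2=48,
\end{equation}
hypothesis (H) implies that some factor $f$ is admissible.

We now regard $\lambda$ as an indeterminate. By Puiseux's theorem, the
$d$ roots of $f$ are formal series in descending fractional powers of
$\lambda$, with coefficients algebraic over $\cM$. The derivative
$\partial_\eta$ acts term by term, so it never raises the leading
power. The roots are distinct, because $f$ is irreducible and the
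characteristic is zero. Hence $f_q\ne0$ on each root, and admissibility
means that each root solves (\ref{ab}).

Since $f$ is monic in $q$ and has total degree $d$, each root has the
form $Q=b\lambda+(\text{lower powers})$. The $\lambda^2$ terms of the
first equation in (\ref{ab}) and the $\lambda^3$ terms of the second
give
\begin{equation}\label{lead}
b^2=B_2,\qquad b^2(2b+A_1)=4 .
\end{equation}
It follows that $b\ne0$ and that $b=2/B_2-A_1/2$ is the same for all
roots. If $Q_1$ and $Q_2$ are two such solutions, the first equation in
(\ref{ab}) gives
\begin{equation}
(Q_1+Q_2)(Q_1-Q_2)=\tfrac32(Q_1-Q_2)'' .
\end{equation}
If $Q_1-Q_2$ were nonzero with leading power $\lambda^\nu$, the left
side would have leading power $\lambda^{\nu+1}$, whereas the right side
has no power above $\lambda^\nu$. Therefore $Q_1=Q_2$.

This proves that there is only one admissible factor and that it has
$d=1$. In other words, the equations (\ref{ab}) have a solution
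\begin{equation}\label{lin}
q=b(\eta)\lambda+q_0(\eta)
\end{equation}
which is valid identically in $\lambda$. The remaining factors have
degrees adding up to at most three, so at most 27 wave numbers admit
any other solution. At least 22 of the wave numbers in (H) thus obey
(\ref{lin}), which shows that $b$ and $q_0$ are analytic on all of $I$.
By (\ref{lead}), $b$ has no zero. The converse in Section~3 now
provides a Fock vacuum with $\cP_\phi=\cP(\eta)$ for {\it every} $k>0$.

\subsection*{The explicit form of the action}

We introduce a new time by $d\theta=d\eta/|b|$ and denote $d/d\theta$
by a dot. By (\ref{qdef}), $q$ is multiplied by $b^2$, while $|Z|$
becomes $|b|^{-3}$. With $\beta=b^3$, we may therefore write
\begin{equation}
Z=\frac{\epsilon}{\beta},\qquad q=\beta\ell,\qquad
\ell=\lambda+\mu(\theta),\qquad\gamma=\frac{\dot\beta}{\beta},
\end{equation}
where $\epsilon=\pm1$ is an overall sign. In this time coordinate,
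(\ref{E1}) and (\ref{E2}) read
\begin{align}
\epsilon B&=\beta\ell^2-\tfrac32\ddot\mu
-\tfrac12(\dot\gamma\ell+\gamma\dot\mu),\label{n1}\\
16(\ell-\mu)^3&=\big[4\epsilon\beta A+8\beta\ell+2\dot\gamma
-\gamma^2\big]\ell^2+2\ddot\mu\,\ell-\dot\mu^2 .\label{n2}
\end{align}
Since $A$ is a polynomial in $\ell$, the terms of order $\ell^0$ and
$\ell^1$ in (\ref{n2}) require
\begin{equation}\label{mu}
\dot\mu^2=16\mu^3,\qquad\ddot\mu=24\mu^2 .
\end{equation}
The solutions are $\mu=0$ and, after a shift of $\theta$,
$\mu=1/(4\theta^2)$ with $\theta=0$ outside the time interval. The rest
of (\ref{n1}) and (\ref{n2}) determines $B$ and $A$, and places no
condition on $\beta$.

We have arrived at our main result. {\it A model (\ref{gen}) with
$Z\ne0$ satisfies} (H) {\it if and only if there is a time coordinate
$\theta$ in which the action for the field (\ref{chi}) has the
coefficients}
\begin{equation}\label{normal}
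\boxed{\begin{aligned}
\epsilon Z&=\frac1\beta,\\
\epsilon A&=\frac1\beta\Big(4k^2-8\mu+\frac{\gamma^2}{4}
-\frac{\dot\gamma}{2}\Big)-2(k^2+\mu),\\
\epsilon B&=\beta(k^2+\mu)^2-36\mu^2
-\frac12\frac{d}{d\theta}\big[\gamma(k^2+\mu)\big],\\
\mu&=0\quad\text{or}\quad\mu=\frac{1}{4\theta^2}.
\end{aligned}}
\end{equation}
{\it Here $\beta(\theta)$ is any analytic function without zeros,
$\gamma=\dot\beta/\beta$, and $\epsilon=\pm1$. Each of these models has
a Fock vacuum with $\cP_\phi(k,\eta)=\cP(\eta)$ for all $k>0$. This
vacuum is unique, except possibly at 27 or fewer wave numbers. It has
one negative-norm mode for each ${\bf k}$ if $\beta>0$, and none if
$\beta<0$.} The ``if'' part holds because $q=\beta(k^2+\mu)$ solves
(\ref{E1}) and (\ref{E2}) for all $k$. The statement about norms
follows from the sign of this $q$.

The function $\beta$ has a simple meaning. The propagation speeds $c$
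with respect to $\theta$ solve $Zc^4-A_1c^2+B_2=0$, which is
$c^4-(4-2\beta)c^2+\beta^2=0$. They are $\pm c_+$ and $\pm c_-$, where
\begin{equation}\label{speeds}
c_\pm=1\pm\sqrt{1-\beta}.
\end{equation}
The speeds are real for $\beta\le1$, and the two cones coincide only
for $\beta=1$. Thus the ratio of the two speeds may vary freely in
time, but it then fixes all lower-order terms up to the choice
of~$\mu$.

It remains to treat $Z\equiv0$. There is then one mode function, and
constancy of $w_{00}$ gives $u\propto e^{-i\int\omega\,d\eta}$ with
real $\omega$. The commutation relation is $2sA\omega=1$, and the mode
equation reduces to $B=A\omega^2$. Hence $AB=4\lambda^3$, and by (H)
this holds identically in $\lambda$. In view of (\ref{AB}), the only
possibility is
\begin{equation}\label{deg}
A=\frac{2k^2}{c(\eta)},\qquad B=2c(\eta)k^4,
\end{equation}
and $\omega=ck$ shows that every nonvanishing $c(\eta)$ is allowed.
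After a change of time, this is the known action for a vector mode of
conformal gravity~\cite{MP}. The classification is now complete.

\section{Propagators}

Suppose that the fourth-order terms respect the light cone of the
metric, so that $A_1=2Z$ and $B_2=Z$ in conformal time. This is true of
every covariant model (\ref{cov}). By (\ref{speeds}) we must have
$\beta=1$ and $\theta=\eta-\eta_0$, and (\ref{normal}) reduces to
\begin{equation}\label{one}
\epsilon Z=1,\qquad\epsilon A=2k^2-10\mu,\qquad
\epsilon B=k^4+2\mu k^2-35\mu^2 .
\end{equation}
For $\mu=1/(4\theta^2)$, these are the coefficients (\ref{square}) with
$p=1/\theta$ and $r=k^2-\mu$, which correspond to
$D=|\theta|^{-1/2}(\partial_\eta^2+k^2)|\theta|^{1/2}$. Returning to
$\phi$, we conclude that {\it the only exactly scale-invariant
fourth-order models on the light cone of the metric are}
\begin{equation}\label{two}
S=-\frac{\epsilon}{16\pi^2}\int d^4x\,\frac1\Omega
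\Big[\Box_0\Big(\sqrt{\frac{\Omega}{\cP}}\,\phi\Big)\Big]^2,
\qquad\Omega=1\quad\text{or}\quad\Omega=|\eta-\eta_0|,
\end{equation}
where $\Box_0=-\partial_\eta^2+\partial_i\partial_i$. The coefficient
of $\phi''^2$ shows that the amplitude is not free. In terms of the
original action it is $\cP=1/(8\pi^2|Z|)$. For $Z=1/M^2$, this gives
$\epsilon=1$ and
\begin{equation}\label{amp}
\cP_\phi=\frac{M^2}{8\pi^2}.
\end{equation}

The choice $\Omega=1$ is the Paneitz scalar. We now solve the second
model directly for $Z=1/M^2$, which gives a check independent of
Section~4. Its mode equation is
\begin{equation}
(\partial_\eta^2+k^2)\,\frac1\theta\,(\partial_\eta^2+k^2)
\big(|\theta|^{1/2}u\big)=0 .
\end{equation}
Since $(\partial_\eta^2+k^2)[\theta(1+ik\theta)e^{-ik\theta}]
=4k^2\theta e^{-ik\theta}$, two positive-frequency solutions are
\begin{equation}\label{modes}
u_1=|\theta|^{-1/2}e^{-ik\theta},\qquad
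u_2=|\theta|^{1/2}(1+ik\theta)e^{-ik\theta}.
\end{equation}
We take $g_{11}=g_{22}=0$ and $g_{12}=g_{21}=M^2/(8k^3)$. With
$\tau=\eta-\tilde\eta$ and $\tilde\Omega=\Omega(\tilde\eta)$, this
gives
\begin{equation}\label{prop}
W_k(\eta,\tilde\eta)=\frac{\Omega+\tilde\Omega}
{2\sqrt{\Omega\tilde\Omega}}\;
\frac{M^2}{4k^3}(1+ik\tau)e^{-ik\tau}.
\end{equation}
For small $\tau$ we have $\im W_k=-M^2\tau^3/12+O(\tau^5)$, so the
commutation relations (\ref{ccr}) hold. At $\tau=0$ the first factor
equals one, and we recover (\ref{amp}). The $\tau^2$ term gives
$q=k^2+\mu$, as it should.

Formula (\ref{prop}) also covers $\Omega=1$, where its Fourier
transform is the known logarithm~\cite{AMM,MM}. Since the first factor
does not depend on $k$, the two propagators in position space are
\begin{equation}\label{log}
W(x,\tilde x)=-\frac{M^2}{16\pi^2}\,
\frac{\Omega+\tilde\Omega}{2\sqrt{\Omega\tilde\Omega}}
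\Big(\ln\big[|{\bf x}-\tilde{\bf x}|^2-(\tau-i0)^2\big]+c_0\Big),
\end{equation}
where $c_0$ depends on the infrared regulator. The two models agree at
equal times and differ at unequal times.

\section{Power spectra}

We can now decide which covariant models are exactly scale-invariant,
and on which backgrounds. Comparing (\ref{covAB}) with (\ref{one})
gives the necessary and sufficient conditions
\begin{align}
(2+\xi)(\cH^2-\cH')&=6\mu,\label{C1}\\
a^2U&=2\mu+(2-\xi)\cH'-2\xi\cH^2,\label{C2}\\
a^4V&=-35\mu^2,\label{C3}
\end{align}
with $\mu=0$ or $\mu=1/(4\theta^2)$. Whenever they hold, the spectrum
is (\ref{amp}).

For $\mu=0$ we have $V=0$, and there are two possibilities. The first
is $\xi=-2$ and $U=2R/3$, which is the Paneitz scalar on an arbitrary
background~\cite{MP,BT}. The second is $\cH'=\cH^2$ and
$U=(2-3\xi)H^2$, where $H=\cH/a$ is constant. This is dS spacetime, or
Minkowski spacetime if $H=0$. It contains the models of
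Refs.~\cite{MM} and~\cite{MMndc} as the cases $\xi=0$ and $\xi=-2/3$.

Next we consider the LW model, with arbitrary $M^2$ and $m^2$ and an
arbitrary scale factor. If $\mu\ne0$, then (\ref{C3}) with constant $V$
requires $a\propto1/|\theta|$. This gives $\cH'=\cH^2$, in
contradiction with (\ref{C1}). Hence $\mu=0$, and we conclude that
{\it the LW model has an exactly scale-invariant Fock vacuum if and
only if the background is dS spacetime, $m=0$ and $M^2=2H^2$.} The
amplitude (\ref{amp}) is then $(H/2\pi)^2$. This is the result of
Ref.~\cite{MM} together with its converse.

The simplest realization of the new model is
\begin{equation}\label{sq}
S=-\frac{1}{2M^2}\int d^4x\sqrt{-g}\,(\Box\phi-\zeta R\phi)^2,
\end{equation}
which has $\xi=0$, $U=2\zeta R$ and $V=\zeta^2R^2-\zeta\Box R$, where
$a^2R=6(\cH'+\cH^2)$. For $\mu=0$ and $H\ne0$, condition (\ref{C2})
needs $\zeta=1/12$ while (\ref{C3}) needs $\zeta=0$. Only Minkowski
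spacetime is then possible. For $\mu=1/(4\theta^2)$, conditions
(\ref{C1}) and (\ref{C2}) become
\begin{equation}
\cH'=\cH^2-3\mu,\qquad(24\zeta-2)\cH^2=(36\zeta-4)\mu .
\end{equation}
The second equation forces $\cH=n/\theta$ with constant $n$, and the
first gives $n(n+1)=3/4$. Therefore $(n,\zeta)$ is $(1/2,1/6)$ or
$(-3/2,7/90)$. To check the last condition, we put
$\rho=6\zeta n(n-1)$, which equals $-1/4$ and $7/4$ in the two cases.
In both of them,
\begin{equation}
a^4V=\frac{\rho^2+6(n+1)\rho}{\theta^4}=-\frac{35}{16\,\theta^4},
\end{equation}
so (\ref{C3}) is satisfied. Thus {\it the model (\ref{sq}) is exactly
scale-invariant in an expanding universe in precisely two cases,}
\begin{equation}\label{new}
\zeta=\frac16,\quad a\propto t^{1/3}\qquad\text{and}\qquad
\zeta=\frac{7}{90},\quad a\propto t^{3}.
\end{equation}
The first is the square of the conformal wave operator in a stiff-fluid
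universe, and the second is power-law inflation. In both cases
$\cP_\phi=M^2/(8\pi^2)$ at all $k$ and all times, although the Hubble
rate is changing. The action (\ref{sq}) is not Weyl-invariant.

More generally, let $a\propto|\theta|^n$ with $n\ne0,\pm1$. Then
$a^2R$ is a nonzero multiple of $\mu$. Conditions
(\ref{C1})--(\ref{C3}) are solved by $\xi=3/[2n(n+1)]-2$, with $U$ and
$V$ constant multiples of $R$ and $R^2$. Each of these power-law
universes therefore carries a covariant realization of the new model.

In dS spacetime, (\ref{C1}) excludes $\mu\ne0$ for actions of the form
(\ref{cov}). The new model can still be written with the unit normal
$n^\mu$ of the flat slices. For $\eta_0=0$ we have $\mu=a^2H^2/4$, and
(\ref{one}) corresponds to
\begin{equation}
S=-\frac{1}{2M^2}\int d^4x\sqrt{-g}\Big[(\Box\phi)^2
+\frac52H^2(\partial\phi)^2+3H^2(n^\mu\partial_\mu\phi)^2
-\frac{35}{16}H^4\phi^2\Big].
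\end{equation}
For $M^2=2H^2$, its propagator (\ref{prop}) is the LW propagator
multiplied by $\cosh[H(t-\tilde t)/2]$. It has the same spectrum
$(H/2\pi)^2$, even though the action breaks SO(1,4).

Finally, the classification applies to each polarization of a tensor
perturbation. In Einstein-Weyl gravity, the Lagrangian of one
polarization is a constant multiple of
$|h''+k^2h|^2-m_2^2a^2(|h'|^2-k^2|h|^2)$, where $m_2$ is the mass of
the spin-two ghost~\cite{DSSY}. Here $A_0/Z=B_1/Z=m_2^2a^2$, whereas
(\ref{one}) requires $A_0/Z=-10\mu$ and $B_1/Z=2\mu$. Hence $m_2=0$.
No flat FLRW background and no Fock vacuum can make this spectrum
exactly scale-invariant while the Einstein term is present.

\section{Discussions}

We have found all quadratic scalar actions with at most four
derivatives that have an exactly scale-invariant spectrum in flat FLRW
spacetime. They are given by (\ref{normal}), together with the
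degenerate case (\ref{deg}). The fourth-order examples of
Refs.~\cite{MM,MMndc,MMcg,MP,BT} all correspond to the single point
$\beta=1$, $\mu=0$. The branch $\mu=1/(4\theta^2)$ shows that exact
scale invariance implies neither Weyl invariance nor dS invariance,
even for a generally covariant action with constant couplings.

The classification also settles the role of the ghost in this class of
models. On a single light cone, scale invariance requires
\begin{equation}
\cP_{\phi'}=-(k^2+\mu)\,\cP_\phi<0
\end{equation}
when the amplitude is constant. A positive spectrum for $\phi$ is thus
always accompanied by a negative one for $\phi'$, and no other
scale-invariant Fock vacuum avoids this. Fourth-order models with only
positive norms do exist, namely those with $\beta<0$, but they have two
different cones. For constant $\beta<0$, $\mu=0$ and $\epsilon=1$,
their modes are $e^{-ic_\pm k\theta}$ with $c_-<0$. The negative norm
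is then replaced by a negative energy, as is familiar for the
Pais-Uhlenbeck oscillator.

We close with the limits of the result. It concerns free fields with
analytic coefficients in Fock vacua. Some restriction on the state is
needed, because in a mixed state one could shape the spectrum by
choosing occupation numbers. The number 49 is sufficient, and we do not
claim that it is optimal. We also do not claim that the new models are
viable theories of the primordial perturbations. The mode $u_1$ in
(\ref{modes}) grows as $\theta\to0$, and although this growth cancels
in the power spectrum, it remains in the unequal-time propagator
(\ref{log}). Interactions would probe that propagator, so higher-point
functions are the natural place to distinguish the two models in
(\ref{two}).

\end{document}
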